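\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[Fractional conductivities from one or two measurements]{The inverse fractional conductivity problem with one or two measurements and without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one exterior measurement determines a fractional conductivity in all of $\R^n$, for every $n\geq1$, every $0<s<1$ and every open set with nonempty exterior. The exterior value is an explicit H\"older continuous function. The conductivity is not assumed to be known anywhere, and it may be unbounded or vanish on sets of positive measure. This extends the theorems of Railo--Zimmermann and Uhlmann--Zimmermann, which use infinitely many measurements and uniform ellipticity. For smooth exterior values the optimal number of measurements is two: any two nonnegative bump functions with disjoint supports give uniqueness, while on bounded domains every single test function admits a counterexample. We also construct counterexamples for all pairs of disjoint measurement sets, which answers a question of Railo and Zimmermann.
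\end{abstract}

\maketitle

\section{Introduction}

This article asks how many measurements, and which assumptions on the medium, are needed for uniqueness in the inverse fractional conductivity problem. In the classical Calder\'on problem one seeks the coefficient of $\Div(\gamma\nabla u)=0$ from the boundary voltages and currents of all solutions. In the fractional problem, introduced by Covi \cite{Covi}, voltages and currents live in the exterior $\Omega_e:=\R^n\setminus\overline\Omega$ of an open set $\Omega$. We consider the global version, where $\gamma$ is unknown in the whole space.

Let $0<s<1$ and let $K(z):=C_{n,s}|z|^{-n-2s}$ be the kernel of $(-\Delta)^s$. The bilinear form of a conductivity $\gamma\geq0$ is
\[
B_\gamma(u,v):=\frac12\int_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)(u(x)-u(y))(v(x)-v(y))K(x-y)\,dxdy .
\]
Given an exterior value $f$, the solution $u_f$ of the fractional conductivity equation agrees with $f$ outside $\Omega$ and satisfies $B_\gamma(u_f,\phi)=0$ for $\phi\in C_c^\infty(\Omega)$. The Dirichlet-to-Neumann (DN) map is given by $\ip{\Lambda_\gamma f}{g}:=B_\gamma(u_f,g)$ for $g\in C_c^\infty(\Omega_e)$; see Section~\ref{sec:direct} for details. A \emph{measurement} is the restriction of one distribution $\Lambda_\gamma f$ to an open subset of $\Omega_e$. We call $\gamma$ \emph{uniformly elliptic} if $\gamma,1/\gamma\in L^\infty(\R^n)$.

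\subsection{Regularity theory and the number of measurements}

For the classical problem, uniform ellipticity suffices for uniqueness in the plane \cite{AP}. Uniqueness for uniformly elliptic $W^{1,n}$ conductivities is due to Haberman when $n=3,4$ \cite{Haberman}. Recent preprints treat $W^{1,n}$ in higher dimensions \cite{CJLT} and announce nonuniqueness in $L^\infty$ when $n=3$ \cite{OpenAI}.

Fractional Calder\'on problems originate in the work of Ghosh, Salo and Uhlmann \cite{GSU}. Global uniqueness for regular fractional conductivities was established by Covi, Railo and Zimmermann \cite{CRZ}, building on \cite{Covi,RZunb}. It was then improved twice.

\begin{theorem}[{Railo--Zimmermann \cite[Theorem 1.5]{RZ}}]\label{thm:RZ}
Let $\Omega$ be bounded in one direction, $0<s<\min(1,n/2)$, and let $W\subset\Omega_e$ be nonempty and open. The measurements $\Lambda_\gamma f|_W$, $f\in C_c^\infty(W)$, determine $\gamma$ among the uniformly elliptic conductivities that are continuous a.e.\ in $W$ and satisfy $\gamma^{1/2}-1\in H^{s,n/s}(\R^n)$.
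\end{theorem}

\begin{theorem}[Uhlmann--Zimmermann \cite{UZ}]\label{thm:UZ}
If $\Omega$ is bounded and $0<s<1$, the same measurements determine $\gamma$ among all uniformly elliptic conductivities.
\end{theorem}

Theorem~\ref{thm:UZ} is the strongest earlier result known to us. Both proofs first recover $\gamma|_W$ from sequences of exterior values that concentrate at the points of $W$, and so they use infinitely many measurements. A single measurement is known to suffice for the fractional Schr\"odinger equation \cite{GRSU}, and for conductivities that are given in the exterior \cite{Covi,RZunb}. In these results the leading coefficient is known on the measurement set. For the classical problem, one random measurement suffices within a finite dimensional class of regular conductivities \cite{ASS}.

\subsection{Main results}

We only require that test functions have finite energy.

\begin{definition}
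A measurable function $\gamma\colon\R^n\to[0,\infty)$ is \emph{admissible} if $B_\gamma(\phi,\phi)<\infty$ for all $\phi\in C_c^\infty(\R^n)$ and $\gamma$ is not a.e.\ zero in $\Omega_e$.
\end{definition}

The energy condition holds, for example, if $\gamma\in L^1_{\rm loc}(\R^n)$ and $\gamma^{1/2}(1+|x|)^{-n-2s}$ is integrable. Given an open set $W\subset\Omega_e$, we fix a nonzero $\chi\in C_c^\infty(W)$ and an exponent $s<\alpha<\min(1,2s)$, and define
\begin{equation}\label{eq:fstar}
f_*(x):=\chi(x)\sum_{k=1}^\infty (k!)^{-\alpha}\cos(k!\,x_1).
\end{equation}
This function lies in $C^\alpha(\R^n)$ and in $\widetilde H^s(W)$, the closure of $C_c^\infty(W)$ in $H^s(\R^n)$. It does not depend on the conductivity.

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $n\geq1$ and $0<s<1$. Let $\Omega\subset\R^n$ and $W\subset\Omega_e$ be nonempty open sets, and let $\gamma_1,\gamma_2$ be admissible. Each of the following conditions implies that $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
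\begin{enumerate}[(i)]
\item\label{it:one} \emph{(One measurement.)} We have $\gamma_1,\gamma_2\in L^1_{\rm loc}(W)$ and
\[
\Lambda_{\gamma_1}f_*|_V=\Lambda_{\gamma_2}f_*|_V
\]
for some open set $V\subset\{\chi\neq0\}$ in which $\gamma_1$ is not a.e.\ zero.
\item\label{it:two} \emph{(Two smooth measurements.)} We have $\gamma_1,\gamma_2>0$ a.e.\ in $W$ and
\[
\Lambda_{\gamma_1}f_j|_W=\Lambda_{\gamma_2}f_j|_W,\qquad j=1,2,
\]
for some nonzero, nonnegative $f_1,f_2\in C_c^\infty(W)$ with disjoint supports.
\item\label{it:all} \emph{(All measurements.)} The conductivity $\gamma_1$ is not a.e.\ zero in $W$, and $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$ for all $f\in C_c^\infty(W)$.
\end{enumerate}
\end{theorem}

Each of the three parts contains Theorems~\ref{thm:RZ} and~\ref{thm:UZ}. To our knowledge, \ref{it:one} and \ref{it:two} are new even for smooth, uniformly elliptic conductivities. The assumption on $\gamma_1$ in \ref{it:all} cannot be dropped, since all measurements in $W$ vanish when $\gamma=0$ there.

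In view of \cite{GRSU}, one might expect that any single nonzero test function could replace $f_*$. In fact none can. Nor can one separate the set where the voltage is applied from the set where the current is observed.

\begin{theorem}[Counterexamples]\label{thm:counter}
Let $n\geq1$, $0<s<1$, and let $\Omega\subset\R^n$ be a nonempty open set.
\begin{enumerate}[(i)]
\item\label{it:smooth} Let $\Omega$ be bounded and let $W\Subset\Omega_e$ be nonempty and open. For every $f\in C_c^\infty(W)$ there are uniformly elliptic $\gamma_1,\gamma_2$ with $\gamma_1|_\Omega\neq\gamma_2|_\Omega$ and $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$.
\item\label{it:disjoint} For all disjoint nonempty open sets $W_1,W_2\subset\Omega_e$ there is a uniformly elliptic $\gamma$ with $\gamma|_\Omega\neq1$ and $\Lambda_\gamma f|_{W_2}=\Lambda_1f|_{W_2}$ for all $f\in C_c^\infty(W_1)$.
\end{enumerate}
\end{theorem}

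Counterexamples as in \ref{it:disjoint} were known for sets $W_1,W_2$ at positive distance from $\Omega$ \cite{RZcounter,RZ}. The general case was posed, in any regularity class, in \cite[Question 1.11]{RZ}. Combining the two theorems, inputs in $W_1$ and observations in $W_2$ determine every uniformly elliptic conductivity exactly when $W_1\cap W_2\neq\emptyset$.

\subsection{On the contributions of this work}

The step from equality of the conductivities in an exterior ball to equality in $\R^n$ (Lemma~\ref{lem:global}) is a variant of the argument of \cite{UZ}, which develops the second proof in \cite{RZ}. The unique continuation property (UCP) that it needs is also in \cite{UZ}. What is new in our uniqueness proofs is mainly the determination of $\gamma$ in the exterior.

For Theorem~\ref{thm:main}\ref{it:one} we show that different frequencies in \eqref{eq:fstar} are almost orthogonal for $B_\gamma$, at a rate that requires no regularity of $\gamma$. Oscillating inputs are classical in boundary determination \cite{KV}. Packing infinitely many inputs into one was used for the wave equation in \cite{HLO}, and Weierstrass functions appear as identifying inputs in \cite{BHOT}.

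For Theorem~\ref{thm:main}\ref{it:two} we observe that $\gamma_2/\gamma_1$ is real analytic in $W$. We then prove an analogue of Pringsheim's theorem on power series with nonnegative coefficients, which forces this ratio to equal one near $\partial\supp f_1$.

Both counterexamples use the fractional Liouville reduction \cite{Covi} and the fact, exploited in \cite{CRZ,RZcounter,RZ}, that different conductivities can have the same potential in $\Omega$. On such a family a single measurement is a quadratic function of $\gamma^{1/2}|_{\Omega_e}$. This reduces Theorem~\ref{thm:counter}\ref{it:smooth} to two linear equations. We solve them by a commutator estimate of H\"ormander's type and a Runge argument in the spirit of \cite{GSU}.

\subsection{Further discussion and open problems}

We prove no stability estimates, and we leave two questions open.

\begin{question}
Is $\min(1,2s)$ the supremum of the H\"older exponents of those exterior values that determine every uniformly elliptic conductivity?
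\end{question}

\begin{question}
Does Theorem~\ref{thm:counter}\ref{it:smooth} remain true when the current is observed in all of $\Omega_e$?
\end{question}

We also note that the conductivities in Theorem~\ref{thm:counter} are not claimed to lie in the regularity class of Theorem~\ref{thm:RZ}.

\section{Preliminaries}

\subsection{Basic notation}

Functions are real valued, and $B(x,r)$ is an open ball. Throughout,
\[
p:=n+2s,\qquad a:=\gamma^{1/2},\qquad a_i:=\gamma_i^{1/2},\qquad \delta u(x,y):=u(x)-u(y).
\]
The kernel is normalized by $\int(1-\cos z_1)K(z)\,dz=1$, so that $B_1$ is the form of $(-\Delta)^s$. We call $B_\gamma(u,u)$ the energy of $u$. The space $L_s$ is defined by the norm $\int|\nu(y)|(1+|y|)^{-p}dy$. We often use that a real analytic function on a ball which vanishes on a set of positive measure is identically zero.

If $u,v$ have finite energy and $uv=0$, then
\begin{equation}\label{eq:disjoint}
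B_\gamma(u,v)=-\int_{\R^{2n}}a(x)u(x)\,a(y)v(y)\,K(x-y)\,dxdy .
\end{equation}
The pointwise identity behind the Liouville reduction is
\begin{equation}\label{eq:liouville}
a(x)a(y)\,\delta u\,\delta g=\delta(au)\,\delta(ag)-\delta a\,\delta(aug).
\end{equation}

\subsection{Unique continuation}

For $L_s$, the following UCP is proved in \cite{UZ}. We include a short proof by inversion, an idea that goes back to M.~Riesz \cite{Riesz}.

\begin{lemma}[UCP]\label{lem:ucp}
Let $\nu$ be an element of $L_s$ or a compactly supported distribution, and suppose that $\nu=0$ in a ball $U$. Then $K*\nu=-(-\Delta)^s\nu$ is real analytic in $U$. If it vanishes in $U$, then $\nu=0$.
\end{lemma}

\begin{proof}
For $y\notin U$, the function $K(\cdot-y)$ extends holomorphically to a complex neighborhood of any given point of $U$. The neighborhood does not depend on $y$, and the extension is bounded by $C(1+|y|)^{-p}$. This gives the analyticity. A compactly supported distribution lies in some $H^r(\R^n)$, and for such $\nu$ the last assertion is \cite[Theorem 1.2]{GSU}.

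Let $\nu\in L_s$, let $U$ be centered at $0$, and set
\[
I_{\beta,m}(x):=\int (x-y)^\beta|x-y|^{-p-2|\beta|-2m}\nu(y)\,dy,\qquad x\in U .
\]
Applying $\Delta^m$ to $K*\nu=0$ gives $I_{0,m}=0$ for all $m\geq0$. Since
\[
\partial_jI_{\beta,m}=\beta_jI_{\beta-e_j,m+1}-(p+2|\beta|+2m)I_{\beta+e_j,m},
\]
all $I_{\beta,m}$ vanish by induction on $|\beta|$. The image of the finite measure $|y|^{-p}\nu\,dy$ under $y\mapsto y/|y|^2$ has compact support, and its moments are $\pm I_{\beta,0}(0)=0$. It is therefore zero.
\end{proof}

\subsection{Direct problem}\label{sec:direct}

\begin{lemma}\label{lem:adm}
Let $\gamma$ be admissible. Then $a\in L_s$. Compactly supported Lipschitz functions have finite energy, and their mollifications converge in energy. If $w=0$ outside $\Omega$, then
\begin{equation}\label{eq:poincare}
\|aw\|_{L_s}^2\leq\|a\|_{L_s}\|aw^2\|_{L_s}\leq CB_\gamma(w,w).
\end{equation}
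\end{lemma}

\begin{proof}
Choose balls $B(x_i,r)$, $i=1,2$, on which $a$ has positive integral and whose doubles are disjoint. A test function supported in $B(x_i,2r)$ and equal to $1$ on $B(x_i,r)$ has finite energy. Hence $a(1+|y|)^{-p}$ is integrable outside $B(x_i,2r)$ for both $i$, and $a\in L_s$.

Test functions equal to a coordinate function on a ball $U$ show that $a(x)a(y)|x-y|^2K(x-y)$ is integrable on $U\times U$. It follows that $a(x)a(y)\min(1,|x-y|^2)K(x-y)$ is integrable on $U\times\R^n$ for every ball $U$. Dominated convergence gives the claim on Lipschitz functions.

The first inequality in \eqref{eq:poincare} is the Cauchy--Schwarz inequality. For the second, restrict the integral defining $B_\gamma(w,w)$ to $U\times\Omega$, where $U\Subset\Omega_e$ is a ball with $\int_Ua>0$.
\end{proof}

We identify functions that agree a.e.\ on $\{a>0\}$. By \eqref{eq:poincare} and Fatou's lemma, the functions of finite energy that vanish outside $\Omega$ form a Hilbert space with inner product $B_\gamma$. Let $H_\gamma$ be the closure of $C_c^\infty(\Omega)$ in this space. An \emph{exterior value} is a bounded function of finite energy with compact support in $\Omega_e$.

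\begin{lemma}[Well-posedness and maximum principle]\label{lem:direct}
Let $\gamma$ be admissible and let $f$ be an exterior value. There is a unique $w_f\in H_\gamma$ such that $u_f:=f+w_f$ satisfies $B_\gamma(u_f,\phi)=0$ for all $\phi\in C_c^\infty(\Omega)$. If $c_1\leq f\leq c_2$ in $\R^n$, then $c_1\leq u_f\leq c_2$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from the Riesz representation theorem. For $w\in H_\gamma$ we have
\begin{equation}\label{eq:pyth}
B_\gamma(f+w,f+w)=B_\gamma(u_f,u_f)+B_\gamma(w-w_f,w-w_f).
\end{equation}
Let $\tau$ be the nearest point projection of $\R$ onto $[c_1,c_2]$, an interval containing $0$. Take $\phi_j\in C_c^\infty(\Omega)$ converging to $w_f$. Then $\tau(\phi_j)\in H_\gamma$ by Lemma~\ref{lem:adm}, and $f+\tau(\phi_j)=\tau(f+\phi_j)$ has at most the energy of $f+\phi_j$. Thus $\tau(\phi_j)\to w_f$ in $H_\gamma$ by \eqref{eq:pyth}, and \eqref{eq:poincare} gives the bounds.
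\end{proof}

We define $\Lambda_\gamma f\in\mathscr D'(\Omega_e)$ by $\ip{\Lambda_\gamma f}{g}:=B_\gamma(u_f,g)$. From \eqref{eq:disjoint} we obtain
\begin{align}
\ip{\Lambda_\gamma f}{g}&=B_\gamma(f,g)-\int ag\;K*(aw_f)\,dx,\label{eq:DN1}\\
\Lambda_\gamma f&=-a\;K*(au_f)\quad\text{in }\Omega_e\setminus\supp f.\label{eq:DN2}
\end{align}
If $\gamma$ is uniformly elliptic and $\Omega$ is bounded in one direction, the Poincar\'e inequality $\|\phi\|_{L^2}^2\leq CB_1(\phi,\phi)$, $\phi\in C_c^\infty(\Omega)$, of \cite[Theorem 2.2]{RZunb} gives $H_\gamma=\widetilde H^s(\Omega)$. Our DN map is then the one used in \cite{RZ,UZ}.

\section{Uniqueness for the inverse fractional conductivity problem}

\subsection{From exterior determination to global uniqueness}

We write $u_f^i=f+w_f^i$ for the solution with conductivity $\gamma_i$.

\begin{lemma}\label{lem:global}
Let $\gamma_1,\gamma_2$ be admissible and equal a.e.\ in a ball $U\Subset\Omega_e$. Let $f$ be an exterior value for both, with $\Lambda_{\gamma_1}f|_U=\Lambda_{\gamma_2}f|_U$. Then
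\[
P:=K*(a_1-a_2)\quad\text{and}\quad Q:=K*(a_1u_f^1-a_2u_f^2)
\]
are real analytic in $U$, and $fP=Q$ a.e.\ in $U\cap\{\gamma_1>0\}$. If $P=0$ in $U$, then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.
\end{lemma}

\begin{proof}
The functions $a_1-a_2$ and $a_1u_f^1-a_2u_f^2$ lie in $L_s$ and vanish in $U$. Lemma~\ref{lem:ucp} gives the first and last assertions. For $g\in C_c^\infty(U)$,
\begin{align*}
\ip{\Lambda_{\gamma_i}f}{g}={}&\frac12\int_{U\times U}a_1(x)a_1(y)\,\delta f\,\delta g\,K(x-y)\,dxdy\\
&+\int_Ua_1(x)g(x)\int_{\R^n\setminus U}a_i(y)\big(f(x)-u_f^i(y)\big)K(x-y)\,dydx .
\end{align*}
Subtracting these two identities yields $\int_Ua_1g\,(fP-Q)\,dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:all}]
Fix a ball $U\Subset W$ in which $\gamma_1$ is not a.e.\ zero, and let $f,g\in C_c^\infty(U)$. For either conductivity, \eqref{eq:disjoint} and \eqref{eq:poincare} give
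\[
B_\gamma(w_f,w_f)=-B_\gamma(f,w_f)\leq C\|af\|_{L^1}B_\gamma(w_f,w_f)^{1/2}.
\]
So the last term of \eqref{eq:DN1} is bounded by $C\|af\|_{L^1}\|ag\|_{L^1}$. Let $f$ and $g$ be mollifiers concentrating at two distinct points $x,y\in U$, both Lebesgue points of $a_1$ and $a_2$. Equality of the DN maps and \eqref{eq:disjoint} give, in the limit,
\[
|a_1(x)a_1(y)-a_2(x)a_2(y)|\leq C|x-y|^p\big(a_1(x)a_1(y)+a_2(x)a_2(y)\big).
\]
Hence the means $A_i$ of $a_i$ over any ball $B(z,r)\subset U$ satisfy $|A_1^2-A_2^2|\leq Cr^p(A_1^2+A_2^2)$. Letting $r\to0$ shows that $a_1=a_2$ a.e.\ in $U$.

Now choose $f\in C_c^\infty(U)$ that takes each of the values $0$ and $1$ on a subset of $U\cap\{\gamma_1>0\}$ of positive measure. In Lemma~\ref{lem:global} we get first $Q=0$ and then $P=0$.
\end{proof}

\subsection{Exterior determination from one measurement}

Put $\lambda_k:=k!$. For $\psi\in C_c^\infty(\R^n)$ we use the test functions
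\[
g_k(x):=\lambda_k^{\alpha-2s}\psi(x)\cos(\lambda_kx_1).
\]
They tend to zero uniformly, because $\alpha<2s$.

\begin{lemma}[Separation of frequencies]\label{lem:freq}
Let $0\leq\gamma\in L^1(\R^n)$. Then $B_\gamma(f_*,f_*)<\infty$, and for every bounded Lipschitz function $F$,
\[
\lim_{k\to\infty}B_\gamma(f_*,g_k)=\frac12\int\gamma\chi\psi\,dx,\qquad \lim_{k\to\infty}B_\gamma(F,g_k)=0 .
\]
\end{lemma}

\begin{proof}
Set $\omega_\lambda(z):=\min(1,\lambda|z|)$ and $I:=(\max(0,2s-1),\min(1,2s))$. Both $s$ and $\alpha$ lie in $I$. Suppose that $|\delta u|\leq C\omega_\lambda(x-y)$ and $|\delta v|\leq C\omega_\mu(x-y)$. Since $\int a(x)a(x+z)\,dx\leq\|\gamma\|_{L^1}$, we have for each $t\in I$
\begin{equation}\label{eq:orth}
|B_\gamma(u,v)|\leq C\int(\lambda|z|)^t\omega_\mu(z)|z|^{-p}dz\leq C_t\,\lambda^t\mu^{2s-t}.
\end{equation}
Write $\chi_\lambda:=\chi\cos(\lambda x_1)$ and $\psi_\lambda:=\psi\cos(\lambda x_1)$. For $\lambda\geq1$ their differences are bounded by $C\omega_\lambda(x-y)$. With $t=s$ we get $B_\gamma(\chi_\lambda,\chi_\lambda)^{1/2}\leq C\lambda^s$. As $\alpha>s$, the series \eqref{eq:fstar} converges in energy.

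Choose $\epsilon>0$ with $\alpha\pm\epsilon\in I$. We apply \eqref{eq:orth} with $t=\alpha+\epsilon$ when $j<k$ and with $t=\alpha-\epsilon$ when $j>k$. This gives
\[
\sum_{j\neq k}\lambda_j^{-\alpha}|B_\gamma(\chi_{\lambda_j},g_k)|\leq C\sum_{j\neq k}\min\Big(\frac{\lambda_j}{\lambda_k},\frac{\lambda_k}{\lambda_j}\Big)^\epsilon\leq Ck^{-\epsilon}.
\]
In the same way, $|B_\gamma(F,g_k)|\leq C\lambda_k^{-\epsilon}$.

The term $j=k$ equals $\lambda^{-2s}B_\gamma(\chi_\lambda,\psi_\lambda)$ with $\lambda=\lambda_k$. The substitution $y=x+z/\lambda$ turns it into $\frac12\int K(z)D_\lambda(z)\,dz$, where
\[
D_\lambda(z):=\int a(x)a(x+z/\lambda)\,(\delta\chi_\lambda\,\delta\psi_\lambda)(x,x+z/\lambda)\,dx .
\]
We have $|D_\lambda(z)|\leq C\min(1,|z|^2)$. For fixed $z$, continuity of translations in $L^2$ gives
\begin{align*}
D_\lambda(z)&=\int\gamma\chi\psi\,\big(\cos(\lambda x_1)-\cos(\lambda x_1+z_1)\big)^2dx+o(1)\\
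&=(1-\cos z_1)\int\gamma\chi\psi\,\big(1-\cos(2\lambda x_1+z_1)\big)\,dx+o(1).
\end{align*}
By the Riemann--Lebesgue lemma this tends to $(1-\cos z_1)\int\gamma\chi\psi$. Dominated convergence and the normalization of $K$ finish the proof.
\end{proof}

\begin{proposition}[Exterior reconstruction]\label{prop:rec}
Let $\gamma$ be admissible and locally integrable in $W$. Then $f_*$ is an exterior value, and
\[
\int\gamma\chi\psi\,dx=2\lim_{k\to\infty}\ip{\Lambda_\gamma f_*}{g_k}\quad\text{for all }\psi\in C_c^\infty(W).
\]
\end{proposition}

\begin{proof}
Take an open set $W'\Subset W$ containing the supports of $\chi$ and $\psi$. For $v=f_*$ or $v=g_k$,
\[
B_\gamma(f_*,v)=B_{\gamma1_{W'}}(f_*,v)+\int_{W'}af_*v\;K*(a1_{\R^n\setminus W'})\,dx .
\]
The last integral is bounded by $C\|v\|_{L^\infty}$. The last term of \eqref{eq:DN1} with $g=g_k$ is bounded by $C\|g_k\|_{L^\infty}$. Both claims now follow from Lemma~\ref{lem:freq}, applied to $\gamma1_{W'}$.
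\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:one}]
Proposition~\ref{prop:rec} with $\psi\in C_c^\infty(V)$ gives $\gamma_1=\gamma_2$ a.e.\ in $V$. Apply Lemma~\ref{lem:global} in a ball $U\Subset V$ where $\gamma_1$ is not a.e.\ zero, and suppose that $P\not\equiv0$. There is then a compact set $E\subset U\cap\{P\neq0\}$ of positive measure on which $f_*=Q/P$. In particular, $f_*$ agrees on $E$ with some $F\in C_c^\infty(\R^n)$. Lemma~\ref{lem:freq} for the conductivity $1_E$ and $\psi=\chi$ yields
\[
0<\frac12\int_E\chi^2dx=\lim_{k\to\infty}B_{1_E}(f_*,g_k)=\lim_{k\to\infty}B_{1_E}(F,g_k)=0 .
\]
This contradiction shows that $P=0$, and hence $\gamma_1=\gamma_2$.
\end{proof}

\subsection{Exterior determination from two smooth measurements}

Let $(t)_m:=t(t+1)\cdots(t+m-1)$. Let $Y_l$ be a homogeneous harmonic polynomial of degree $l$. Iterating $\Delta(|z|^{-t}Y_l)=t(t+2-n-2l)|z|^{-t-2}Y_l$ gives
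\begin{equation}\label{eq:harm}
\Delta^m(|z|^{2i-p}Y_l)=4^m(p/2-i)_m(s+1-i-l)_m\,|z|^{2i-p-2m}Y_l .
\end{equation}
In particular,
\[
\Delta^m|z|^{-p}=\kappa_m|z|^{-p-2m},\qquad \kappa_m:=4^m(p/2)_m(s+1)_m\geq(2m)! .
\]

\begin{lemma}\label{lem:poly}
Fix an integer $k\geq0$. There is $C=C(n,s,k)$ such that, for $m\geq1$, $z\neq0$ and every homogeneous polynomial $F$ of degree $j\geq1$,
\[
|\Delta^m(F(z)|z|^{-p})|\leq C^jm^{-\min(j,k)}\kappa_m|z|^{j-p-2m}\max_{S^{n-1}}|F| .
\]
\end{lemma}

\begin{proof}
We first show that, for fixed $t\geq1/2$ and all integers $i\geq0$,
\begin{equation}\label{eq:poch}
|(t-i)_m|/(t)_m\leq C^im^{-\min(i,k)} .
\end{equation}
If $i\leq m/2$, the quotient is $\prod_{r=1}^i|t-r|/(t+m-r)$. Every factor is at most $1$, and those with $r\leq k$ are at most $2(t+k)/m$. If $i>m/2$, the quotient is at most $\prod_{r=1}^m(1+2i/r)=\binom{m+2i}{m}\leq16^i$, while $m^k\leq4^{ki}$. This proves \eqref{eq:poch}.

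Write $F=\sum_{2i+l=j}|z|^{2i}Y_l$. The terms are orthogonal on the sphere, and the spherical harmonics of degree $l$ form a space of dimension at most $n^l$. Hence $\max_{S^{n-1}}|Y_l|\leq n^{l/2}\max_{S^{n-1}}|F|$. Now use \eqref{eq:harm}, \eqref{eq:poch} and $\min(i,k)+\min(i+l,k)\geq\min(j,k)$.
\end{proof}

\begin{proposition}[Obstruction to analytic continuation]\label{prop:pring}
Let $f\in C_c^\infty(W)$ be nonnegative and nonzero, and put $S:=\supp f$. Let $a\in L^1_{\rm loc}(W)$ be positive a.e., and let $h>0$ be real analytic in $W$. Suppose that
\begin{equation}\label{eq:Psi}
\Psi(x):=\int\frac{h(x)h(y)-1}{|x-y|^p}\,a(y)f(y)\,dy,\qquad x\in W\setminus S,
\end{equation}
is the restriction of a real analytic function in $W$. Then $h=1$ in a neighborhood of $\partial S$.
\end{proposition}

\begin{proof}
The measure $\mu:=af\,dy$ is finite and nonnegative, and its support is $S$. Suppose that the conclusion fails. Then the least order of vanishing $k\geq0$ of $h-1$ at the points of $\partial S$ is finite. Let it be attained at $y_0$, and let $U:=B(y_0,4R)\Subset W$ with $R\leq1$ small.

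\textbf{Step 1: Geometry when $k\geq1$.} All derivatives of $h-1$ of order less than $k$ vanish on $\partial S$, and one derivative of order $k-1$ has nonzero gradient at $y_0$. Its zero set near $y_0$ is a smooth hypersurface $\Gamma$ that locally contains $\partial S$. Each side of $\Gamma$ in $U$ lies either in $S$ or in its complement. Both alternatives occur, since $S$ is the closure of an open set and $y_0\in\partial S$. Thus $S\cap U=\{d\geq0\}\cap U$, where $d$ is a signed distance to $\Gamma$. Moreover, $h-1$ equals $d^k$ times a smooth function which is nonzero at $y_0$.

\textbf{Step 2: A weighted inequality.} Expand
\[
h(x)h(y)-1=h(y)^2-1+\sum_{j\geq1}F_j(x-y;y),
\]
where $F_j(\cdot\,;y)$ is a homogeneous polynomial of degree $j$. Assume first that $k\geq1$. By Step 1 and analyticity, there are a sign $\sigma$ and constants $c,C>0$ such that, for $y\in S\cap U$,
\[
\sigma(h(y)^2-1)\geq2c\,d(y)^k,\qquad \max_{S^{n-1}}|F_j(\cdot\,;y)|\leq C^jd(y)^{k-\min(j,k)} .
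\]
We decrease $R$ and sum the bounds of Lemma~\ref{lem:poly} over $j$. For $x\in U\setminus S$ we get
\begin{equation}\label{eq:bracket}
\sigma\,\frac{|x-y|^{p+2m}}{\kappa_m}\,\Delta_x^m\frac{h(x)h(y)-1}{|x-y|^p}\geq2c\,d(y)^k-c\max(d(y),1/m)^k .
\end{equation}
The right side is at least $cm^{-k}$ where $d\geq1/m$, and at least $-cm^{-k}$ elsewhere.

The part of \eqref{eq:Psi} coming from $y\notin U$ is real analytic in $U$. So the part coming from $y\in U$ also extends analytically to $U$. Its image under $\Delta^m$ is bounded in $B(y_0,2R)$ by $C^{2m+1}(2m)!\leq C^{2m+1}\kappa_m$. With \eqref{eq:bracket}, we find a constant $A$ such that
\begin{equation}\label{eq:weighted}
\int_U\frac{d\mu(y)}{|x-y|^{p+2m}}\leq2\int_{U\cap\{d<1/m\}}\frac{d\mu(y)}{|x-y|^{p+2m}}+A^{p+2m}
\end{equation}
for all $m\geq1$ and $x\in B(y_0,2R)\setminus S$.

If $k=0$, the same argument bounds the left side of \eqref{eq:bracket} from below by $c$. We then get \eqref{eq:weighted} without the integral on the right. Choosing $|x-y_0|<1/A$ and letting $m\to\infty$ contradicts $y_0\in\supp\mu$. Hence $k\geq1$ from now on.

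\textbf{Step 3: Gaussian weights.} For $\xi\in\Gamma\cap B(y_0,R)$ put $x_\xi:=\xi-r\nabla d(\xi)$. We have $d(y)=\nabla d(\xi)\cdot(y-\xi)+O(|y-\xi|^2)$. We can therefore fix $0<r<R$ so small that $Ar\leq e^{-1}$ and
\[
\tfrac12|y-\xi|^2\leq|x_\xi-y|^2-r^2\leq2r\,d(y)+\tfrac32|y-\xi|^2,\qquad y\in S\cap U .
\]
Multiply \eqref{eq:weighted} at $x=x_\xi$ by $r^{p+2m}$. With new constants $c,C>0$, independent of $m$ and $\xi$, this gives
\begin{equation}\label{eq:gauss}
\int_Ue^{-Cm(d(y)+|y-\xi|^2)}d\mu(y)\leq2\int_{U\cap\{d<1/m\}}e^{-cm|y-\xi|^2}d\mu(y)+e^{-m}.
\end{equation}
Set $M(t,\rho):=\mu(B(y_0,\rho)\cap\{d<t\})$. We claim that
\begin{equation}\label{eq:iter}
M(2/m,\rho)\leq C_1M(1/m,\rho+2\theta)+C_1e^{-c_1m\theta^2}
\end{equation}
whenever $\theta\geq2m^{-1/2}$ and $\rho+2\theta\leq R$. To see this, integrate \eqref{eq:gauss} over $\xi\in\Gamma\cap B(y_0,\rho+\theta)$ against $m^{(n-1)/2}$ times the surface measure.

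On the left, consider $y\in B(y_0,\rho)$ with $0\leq d(y)<2/m$. The points $\xi\in\Gamma$ within distance $m^{-1/2}$ of the projection of $y$ lie in the range of integration and satisfy $|y-\xi|\leq2m^{-1/2}$. So $y$ receives a weight bounded from below. On the right, the integrated Gaussian is bounded, and it is $O(e^{-cm\theta^2/2})$ when $|y-y_0|\geq\rho+2\theta$. This proves \eqref{eq:iter}.

\textbf{Step 4: Iteration.} For large $m$, apply \eqref{eq:iter} successively with
\[
m_j=2^jm,\qquad \theta_j=2^{-j/4}\theta_0,\qquad \rho_0=R/2,\qquad \rho_{j+1}=\rho_j+2\theta_j,
\]
where $\theta_0$ is fixed by $\sum_{j\geq0}2\theta_j=R/2$. The smooth function $f$ vanishes to infinite order on $\Gamma$. Thus $M(t,R)=O(t^N)$ for every $N$, and $C_1^jM(2/m_j,R)\to0$ as $j\to\infty$. We obtain
\[
M(2/m,R/2)\leq\sum_{j\geq0}C_1^{j+1}\exp(-c_12^{j/2}m\theta_0^2)\leq C_2e^{-c_2m}.
\]
Consequently, the right side of \eqref{eq:gauss} at $\xi=y_0$ is $O(e^{-c_3m})$ for some $c_3>0$. The left side is at least $e^{-Cm(\epsilon+\epsilon^2)}\mu(B(y_0,\epsilon))$ for every small $\epsilon>0$. Hence $\mu$ vanishes near $y_0$, a contradiction.
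\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:two}]
Let $S_j:=\supp f_j$ and $P_j^i:=K*(a_iu_{f_j}^i)$. By Lemmas~\ref{lem:ucp} and~\ref{lem:direct}, $P_j^i$ is real analytic and strictly positive in $W\setminus S_j$. There, \eqref{eq:DN2} gives $a_2/a_1=P_j^1/P_j^2$ a.e. The sets $W\setminus S_1$ and $W\setminus S_2$ cover $W$. Hence $a_2=ha_1$ a.e.\ in $W$ for a positive real analytic function $h$.

Define $\Psi$ by \eqref{eq:Psi} with $a=a_1$ and $f=f_1$. In $W\setminus S_1$,
\[
0=hP_1^2-P_1^1=C_{n,s}\Psi+h\;K*(a_2w_{f_1}^2)-K*(a_1w_{f_1}^1).
\]
The last two terms are real analytic in all of $W$. By Proposition~\ref{prop:pring}, $\gamma_1=\gamma_2$ a.e.\ in a ball $U\Subset W$ centered on $\partial S_1$. Lemma~\ref{lem:global} gives $f_1P=Q$ in $U$. The function $f_1$ vanishes in one nonempty open subset of $U$ and is positive in another. Thus $Q=0$, then $P=0$, and finally $\gamma_1=\gamma_2$.
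\end{proof}

\section{Construction of counterexamples}

\subsection{One smooth measurement}

In this subsection $\Omega$ is bounded, $W\Subset\Omega_e$, and $f\in C_c^\infty(W)$ is fixed. We may assume that $f\neq0$.

Let $A_\Omega$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $B_1$ on $\widetilde H^s(\Omega)$. We recall some standard facts. The resolvent of $A_\Omega$ is compact. Its first eigenvalue $\lambda_\Omega>0$ is simple and has a normalized eigenfunction $\varphi\geq0$, because $B_1(|u|,|u|)<B_1(u,u)$ when $u$ changes sign. For $0<\lambda<\lambda_\Omega$, the operator
\[
G_\lambda:=(A_\Omega-\lambda)^{-1}=\int_0^\infty e^{\lambda t}e^{-tA_\Omega}dt
\]
is bounded on $L^\infty(\Omega)$. Indeed, $e^{-tA_\Omega}$ is dominated by $e^{-t(-\Delta)^s}$, so it contracts $L^\infty$ and maps $L^2$ to $L^\infty$. Finally, $\widetilde H^s(\Omega)\cap L^\infty$ is an algebra, and it is stable under composition with Lipschitz functions vanishing at $0$.

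For $b=c+\phi$ with $c\in\R$ and $\phi\in C_c^2(\Omega_e)$, define
\begin{gather*}
Eb:=b+G_\lambda\big((\lambda c+K*\phi)|_\Omega\big),\\
\cL b:=\big((-\Delta)^sEb\big)|_{\Omega_e},\qquad Tb:=\cL(fb)-f\cL b .
\end{gather*}
Then $Eb$ is bounded, equals $b$ outside $\Omega$, and satisfies
\begin{equation}\label{eq:E}
B_1(Eb,\zeta)=\lambda\int(Eb)\zeta\,dx\quad\text{for all }\zeta\in\widetilde H^s(\Omega).
\end{equation}
On $C_c^\infty(\Omega_e)$, the operator $\cL$ is symmetric and differs from $(-\Delta)^s$ by an operator with a smooth kernel. Hence $T$ is antisymmetric, and $E$, $\cL$ and $T$ extend to the compactly supported distributions $\mathscr E'(\Omega_e)$. Lemma~\ref{lem:ucp}, applied to $Ev$, shows that
\begin{equation}\label{eq:ucpL}
v\in\mathscr E'(\Omega_e),\quad v=\cL v=0\text{ in a ball of }\Omega_e\quad\Longrightarrow\quad v=0 .
\end{equation}

\begin{lemma}[Liouville reduction]\label{lem:quad}
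Let $b\in1+C_c^2(\Omega_e)$ be positive. Then $\gamma:=(Eb)^2$ is uniformly elliptic, $\gamma^{1/2}=Eb$, and $\Lambda_\gamma f=b\,Tb$ in $\Omega_e$.
\end{lemma}

\begin{proof}
Let $a:=Eb$, $b_*:=\min b\in(0,1]$ and $\zeta:=(b_*-a)_+\in\widetilde H^s(\Omega)$. By \eqref{eq:E},
\[
-\lambda\|\zeta\|_{L^2}^2\leq\lambda\int a\zeta\,dx=B_1(a,\zeta)\leq-B_1(\zeta,\zeta)\leq-\lambda_\Omega\|\zeta\|_{L^2}^2 .
\]
So $\zeta=0$, that is, $a\geq b_*$. Put $v:=E(fb)$ and $u:=v/a$. Then $u-f\in\widetilde H^s(\Omega)$ by the algebra property. Identity \eqref{eq:liouville} gives
\[
B_\gamma(u,g)=B_1(v,ag)-B_1(a,vg).
\]
For $g\in C_c^\infty(\Omega)$ the right side vanishes by \eqref{eq:E}, so $u=u_f$. For $g\in C_c^\infty(\Omega_e)$ it equals $\int bg\,(\cL(fb)-f\cL b)\,dx$.
\end{proof}

We will find a function $q$, a positive solution $b$ of $(T-q)b=0$ in $W$, and a nonzero solution $\beta$ of $(T+q)\beta=0$ in $W$. The functions $b\pm t\beta$ then produce the same measurement. The main tool is the next lemma.

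\begin{lemma}[Stable solvability]\label{lem:solve}
Let $Y\subset O\subset\Omega_e$ with $Y$ compact and $O$ open. Assume that $O\setminus(Y\cup\supp f)$ and $O\cap\{f\neq0\}$ are nonempty. Let $q_0\in C_c^\infty(\R^n)$ satisfy
\begin{equation}\label{eq:sign}
\nabla q_0\cdot\nabla f>0\quad\text{on }Y\cap\{q_0=0\}.
\end{equation}
For each $k\in\N$ there are an integer $N\geq k+1$, constants $\epsilon,C>0$ and a compact set $Z\subset O$ with the following property. If $q\in C_c^N(\R^n)$, $\|q-q_0\|_{C^N}<\epsilon$ and $g\in H^{k+1}(\R^n)$, then there is $\phi\in H^k(\R^n)$, supported in $Z$, with
\[
(T-q)\phi=g\quad\text{in the interior of }Y,\qquad\|\phi\|_{H^k}\leq C\|g\|_{H^{k+1}} .
\]
\end{lemma}

\begin{proof}
Choose balls $U_0\Subset O\setminus(Y\cup\supp f)$ and $U_1\Subset O\cap\{f\neq0\}$. Let $\vartheta\in C_c^\infty(O)$ equal $1$ near $Y\cup\overline{U_0}\cup\overline{U_1}$, and set $Z:=\supp\vartheta$. It suffices to prove that
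\begin{equation}\label{eq:apriori}
\|v\|_{H^{s-1-k}}\leq C\|\vartheta(T+q)v\|_{H^{-k}}
\end{equation}
for smooth $v$ supported in $Y$. Indeed, the Hahn--Banach theorem then provides $\psi\in H^k$ with $\|\psi\|_{H^k}\leq C\|g\|_{H^{k+1}}$ and $\ip{g}{v}=-\ip{\psi}{\vartheta(T+q)v}$ for all such $v$. Since $T$ is antisymmetric, $\phi:=\vartheta\psi$ is the required solution.

By mollification, we may take $q$ smooth in \eqref{eq:apriori}. We use the symbolic calculus, Sobolev boundedness and G\aa rding's inequality for pseudodifferential operators \cite[Section 18.1]{Hormander}. Their constants depend on finitely many symbol seminorms. The estimates below are therefore uniform in $q$ once $N$ is large and $\epsilon$ is small.

\textbf{Step 1: The commutator estimate.} Let $L_0$ be a Fourier multiplier whose symbol is smooth, real, even, and equal to $|\xi|^{2s}$ for $|\xi|\geq1$. The commutator $T_0:=[L_0,f]$ is antisymmetric of order $2s-1$, with principal symbol $-2is|\xi|^{2s-2}\xi\cdot\nabla f$. The difference $T-T_0$ has a smooth kernel on $\Omega_e\times\Omega_e$. In $L^2(\R^n)$,
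\[
\|(T_0+q)v\|^2=\|T_0v\|^2+\|qv\|^2+\ip{[q,T_0]v}{v}.
\]
Let $J:=(1-\Delta)^{1/2}$. For $M,t>0$ we have $M\|J^{-t}w\|^2\leq\|w\|^2+C_{M,t}\|J^{-3}w\|^2$. Hence
\[
\|(T_0+q)v\|^2+C_M\|v\|_{H^{-2}}^2\geq M\|J^{-s}T_0v\|^2+M\|J^{s-1}qv\|^2+\ip{[q,T_0]v}{v}.
\]
The right side is the quadratic form of an operator of order $2s-2$. With $\omega:=\xi/|\xi|$, its principal symbol is $|\xi|^{2s-2}$ times
\[
M\big(4s^2(\omega\cdot\nabla f)^2+q^2\big)+2s\big(\nabla f\cdot\nabla q+(2s-2)(\omega\cdot\nabla f)(\omega\cdot\nabla q)\big).
\]
For $q=q_0$, condition \eqref{eq:sign} makes the second term positive wherever the first vanishes on $Y\times S^{n-1}$. By compactness we can fix $M$ so that the sum is bounded below by a positive constant. This persists for $x$ in a compact neighborhood $Y'$ of $Y$ and for $q$ close to $q_0$. G\aa rding's inequality gives, for smooth $v$ supported in $Y'$,
\begin{equation}\label{eq:sub}
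\|v\|_{H^{s-1}}\leq C\|(T_0+q)v\|_{L^2}+C\|v\|_{H^{-2}} .
\end{equation}

\textbf{Step 2: Change of Sobolev index.} Let $v$ be supported in $Y$. Apply \eqref{eq:sub} to $\zeta J^{-k}v$, where $\zeta$ is a cutoff supported in $Y'$ and equal to $1$ near $Y$. The commutator $[T_0+q,\zeta J^{-k}]$ has order
\[
\tau:=\max(2s-2,-1)-k<s-1-k .
\]
On functions supported in $Y$, the operators $(1-\zeta)J^{-k}$ and $T_0-\vartheta T$ are bounded between any two Sobolev spaces. We obtain
\begin{equation}\label{eq:sub2}
\|v\|_{H^{s-1-k}}\leq C\|\vartheta(T+q)v\|_{H^{-k}}+C\|v\|_{H^\tau}.
\end{equation}

\textbf{Step 3: Removal of the last term.} Suppose that \eqref{eq:apriori} fails for all choices of $\epsilon$ and $C$. Then there are $q_j\to q_0$ in $C^N$ and $v_j$ supported in $Y$ with $\|v_j\|_{H^{s-1-k}}=1$ and $\vartheta(T+q_j)v_j\to0$ in $H^{-k}$. By Rellich's theorem and \eqref{eq:sub2}, a subsequence converges in $H^\tau$ to some $v\neq0$. This limit is supported in $Y$ and satisfies $\vartheta(T+q_0)v=0$.

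In $U_0$ the equation reads $\cL(fv)=0$, so $fv=0$ by \eqref{eq:ucpL}. Therefore $v=0$ in $U_1$, where the equation now reads $f\cL v=0$. A second use of \eqref{eq:ucpL} gives $v=0$, a contradiction.
\end{proof}

If $q_0$ has no zeros in $Y$, the lemma also applies to $-q_0$, and so it solves the equation $(T+q_0)\phi=g$. Next we choose $\lambda$ so that \eqref{eq:sign} holds on all of $\overline W$.

\begin{lemma}[Choice of the background]\label{lem:back}
There are $\lambda\in(0,\lambda_\Omega)$, $b_0\in1+C_c^\infty(W)$ with $b_0\geq1/2$, and $q_0\in C_c^\infty(\R^n)$ such that $Tb_0=q_0b_0$ near $\overline W$ and
\[
f\neq0\quad\text{and}\quad\nabla q_0\cdot\nabla f>0\quad\text{on }\Sigma:=\overline W\cap\{q_0=0\}.
\]
\end{lemma}

\begin{proof}
Let $\Phi:=K*\varphi$, which is smooth and positive in $\Omega_e$, and let $\kappa:=\lambda_\Omega\int\varphi>0$. Since $f$ is not constant in $W$, there is $\phi\in C_c^\infty(W)$ with $\int\Phi\phi=0$ and $\int\Phi f\phi\neq0$. By Sard's theorem we can choose a small $t$ such that $b_0:=1+t\phi\geq1/2$ and
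\[
c:=\kappa^{-1}\int\Phi fb_0\,dx
\]
is a nonzero regular value of $f$.

As $\lambda\uparrow\lambda_\Omega$, the operator $(\lambda_\Omega-\lambda)G_\lambda$ converges in norm to the orthogonal projection onto $\varphi$ in $L^2(\Omega)$. The definition of $T$ gives
\[
(\lambda_\Omega-\lambda)\frac{Tb_0}{b_0}\longrightarrow\frac{\kappa\Phi}{b_0}(f-c)\quad\text{in }C^1\text{ near }\overline W .
\]
At a zero of the limit we have $f=c\neq0$, and the gradient of the limit is a positive multiple of $\nabla f\neq0$. So we may fix $\lambda$ close to $\lambda_\Omega$ and let $q_0$ agree with $Tb_0/b_0$ near $\overline W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}\ref{it:smooth}]
Take $\lambda,b_0,q_0,\Sigma$ from Lemma~\ref{lem:back}. Fix an integer $k_0>n/2+2$, and let $N$ be given by Lemma~\ref{lem:solve} for $Y=\overline W$, $O=\Omega_e$ and the index $k_0$. Fix an integer $k>N+3+n/2$ and nonempty open sets $D_1,D_2,D_3$ with
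\[
\Sigma\subset D_1\Subset D_2\Subset D_3\Subset\{f\neq0\}.
\]

\textbf{Step 1: An approximate solution of $(T+q_0)\beta=0$.} Start with a function in $C_c^\infty(W)$ that equals $1$ on $D_2$. We correct it by Lemma~\ref{lem:solve}, applied to $-q_0$ with $Y=\overline W\setminus D_3$ and $O=\Omega_e\setminus\overline{D_2}$. This gives $\beta_0\in H^k$, compactly supported in $\Omega_e$, with
\[
\beta_0=1\text{ in }D_2,\qquad(T+q_0)\beta_0=0\text{ in }W\setminus\overline{D_3}.
\]
Hence $(T+q_0)\beta_0=fF$ in $W$ for some $F\in H^{k-1}(\R^n)$ supported in $\overline{D_3}$.

For $\psi\in C_c^\infty(\Omega_e\setminus\overline W)$ we have $(T+q_0)\psi=-f\cL\psi$ in $W$. If $v\in H^{1-k}(\R^n)$ annihilates all the functions $f\cL\psi$, then $\cL(fv)=0$ in $\Omega_e\setminus\overline W$. By \eqref{eq:ucpL} we get $fv=0$, so $v$ annihilates $fF$. By the Hahn--Banach theorem, for every $\eta>0$ there is thus a $\psi$ such that $r_0:=f(F-\cL\psi)$ satisfies
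\[
(T+q_0)(\beta_0+\psi)=r_0\text{ in }W,\qquad\|r_0\|_{H^{k-1}}\leq\eta .
\]
The constants below do not depend on $\eta$.

\textbf{Step 2: Definition of $\beta$ and $q$.} Apply Lemma~\ref{lem:solve} to $-q_0$ with $Y=\overline W\setminus D_1$ and $O=\Omega_e$. We get $\beta_1$, supported in a fixed compact subset of $\Omega_e$, with $\|\beta_1\|_{H^{k-2}}\leq C\eta$ and $(T+q_0)\beta_1=-r_0$ in $W\setminus\overline{D_1}$. Set
\[
\beta:=\beta_0+\psi+\beta_1\in C_c^2(\Omega_e),\qquad r:=\big((T+q_0)\beta\big)|_W .
\]
The function $r$ is supported in $\overline{D_1}$, and its extension by zero satisfies $\|r\|_{H^{k-3}}\leq C\eta$. In $D_2$ we have $\beta=1+\beta_1$, so $\beta\neq0$ for small $\eta$. Define $q:=q_0-r/(1+\beta_1)$. By construction and the Sobolev embedding,
\[
(T+q)\beta=0\text{ in }W,\qquad\|q-q_0\|_{C^N}\leq C\eta .
\]

\textbf{Step 3: Definition of $b$.} For small $\eta$, Lemma~\ref{lem:solve} with $Y=\overline W$ gives $\phi\in C_c^2(\Omega_e)$ with
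\[
(T-q)\phi=(q-q_0)b_0\text{ in }W,\qquad\|\phi\|_{H^{k_0}}\leq C\eta .
\]
Then $b:=b_0+\phi$ solves $(T-q)b=0$ in $W$. We fix $\eta$ so small that $b\geq1/4$.

\textbf{Step 4: Conclusion.} Choose $t>0$ so small that $b_\pm:=b\pm t\beta$ are positive. By Lemma~\ref{lem:quad}, the conductivities $\gamma_\pm:=(Eb_\pm)^2$ are uniformly elliptic, and in $W$
\[
\Lambda_{\gamma_\pm}f=(b\pm t\beta)(qb\mp tq\beta)=q\,(b^2-t^2\beta^2).
\]
The two measurements are equal. If $\gamma_+=\gamma_-$ in $\Omega$, then $E\beta=0$ in $\Omega$, and so $K*\beta=0$ there. Lemma~\ref{lem:ucp} would give $\beta=0$, which is false.
\end{proof}

\subsection{Disjoint measurement sets}

The constructions in \cite{RZcounter,RZ} leave the conductivity unchanged on $W_1\cup W_2$ and need free space in the exterior. Here we use reciprocal constants on the two sets.

\begin{proof}[Proof of Theorem~\ref{thm:counter}\ref{it:disjoint}]
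Choose $\phi_j\in C_c^\infty(W_1\cup W_2)$ with $-1/2\leq\phi_j\leq1$ and $\phi_j\to1_{W_1}-\frac12 1_{W_2}$ pointwise. Let $v_j$ be the solution with conductivity $1$ and exterior value $\phi_j$. By Lemma~\ref{lem:direct}, a subsequence of $1+v_j$ converges weak$^*$ in $L^\infty(\R^n)$ to a function $a$ with
\[
\tfrac12\leq a\leq2,\qquad a=2\text{ in }W_1,\qquad a=\tfrac12\text{ in }W_2 .
\]
Since $(-\Delta)^s\phi\in L^1(\R^n)$ for test functions $\phi$, we have $(-\Delta)^sa=0$ in $\mathscr D'(\Omega)$. By interior regularity, $a$ is smooth in $\Omega$. Let $\gamma:=a^2$. Lemma~\ref{lem:ucp}, applied to $a-1$, shows that $\gamma|_\Omega\neq1$.

For $\phi\in C_c^\infty(\Omega)$, identity \eqref{eq:liouville} gives
\[
B_\gamma(\phi,\phi)=B_1(a\phi,a\phi)-\int a\,(-\Delta)^s(a\phi^2)\,dx=B_1(a\phi,a\phi).
\]
Multiplication by $a$ is a bijection of $C_c^\infty(\Omega)$, so it is a unitary map from $H_\gamma$ onto $H_1$. Let $f\in C_c^\infty(W_1)$, and let $u$ and $v$ be the solutions with exterior value $f$ for the conductivities $\gamma$ and $1$. By \eqref{eq:disjoint}, $B_\gamma(f,\phi)=2B_1(f,a\phi)$. Therefore
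\[
B_1(a(u-f),a\phi)=B_\gamma(u-f,\phi)=-2B_1(f,a\phi)=B_1(2(v-f),a\phi)
\]
for all $\phi\in C_c^\infty(\Omega)$. It follows that $au=2v$. In $W_2$, formula \eqref{eq:DN2} now gives
\[
\Lambda_\gamma f=-\tfrac12K*(2v)=\Lambda_1f .\qedhere
\]
\end{proof}

\end{document}
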